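\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bits}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Bounded Independence Fools\\
Degree-$2$ Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $p$ be a real polynomial of degree $2$ on $\bits^n$. Diakonikolas, Kane
and Nelson (FOCS 2010) proved that $\widetilde O(\eps^{-9})$-wise independence
of the input determines $\E[\sgn(p)]$ to within $\eps$. We give a short proof
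of their theorem, with $O(\eps^{-9}\log^2(1/\eps))$-wise independence. Apart
from textbook analysis and linear algebra, it uses only the hypercontractive
inequality.

The main step shows that $k$-wise independence determines the characteristic
function of $p$ to within $O((|t|+|t|^3)/k)$ when $p$ has variance $1$. The
reason is that a truncated Fourier expansion of $e^{itp}$ nearly solves the
differential equation of $e^{itp}$, and the residual is a polynomial of low
degree. The method also shows that $\widetilde O_d(\eps^{-4d-1})$-wise
independence fools threshold functions of any fixed degree $d$.
\end{abstract}

\section{Introduction}

A function $f:\bits^n\to\bits$ is a degree-$d$ \emph{polynomial threshold
function} (PTF) if $f=\sgn(p)$ for a real polynomial $p$ of degree at most
$d$, where $\sgn(0)=1$. A random vector $Y\in\bits^n$ is \emph{$k$-wise
independent} if any $k$ or fewer of its coordinates are independent unbiased
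signs. It \emph{$\eps$-fools} $f$ if
\[
  \bigl|\E[f(Y)]-\E[f(X)]\bigr|\le\eps ,
\]
where $X$ is uniform on $\bits^n$. Diakonikolas et al.~\cite{DGJSV} showed
that $\widetilde O(\eps^{-2})$-wise independence $\eps$-fools halfspaces, and
asked what happens in higher degree. Diakonikolas, Kane and Nelson~\cite{DKN}
answered the question for degree $2$.

\smallskip
\noindent\textbf{Our Results.}
We give a new proof of the main theorem of~\cite{DKN}, with the logarithmic
factor made explicit.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n$ and all
$0<\eps\le1/2$, every $C\eps^{-9}\log^2(1/\eps)$-wise independent distribution
on $\bits^n$ $\eps$-fools all degree-$2$ PTFs.
\end{theorem}

The original proof splits $p$ according to the size and sign of its
eigenvalues, develops a multivariate mollification, proves a new moment
inequality for quadratic forms, and establishes anticoncentration under bounded
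independence. We replace these four steps by a differential equation and a
commutator estimate. The original also draws on the invariance
principle~\cite{MOO}, the Carbery--Wright inequality~\cite{CW}, and a
strengthening of the regularity lemma of~\cite{DSTW}. We need only simple
versions of these, which we prove in a few paragraphs.

The method is not tied to degree $2$. After finishing the proof of
Theorem~\ref{thm:main}, we show that
$O_d(\eps^{-4d-1}\log^2(1/\eps))$-wise independence $\eps$-fools degree-$d$
PTFs. We know of no earlier bound of the form $\eps^{-O(d)}$ for bounded
independence on the hypercube.

\smallskip
\noindent\textbf{Motivation and Related Work.}
Theorem~\ref{thm:main} makes every construction of $k$-wise independent bits a
pseudorandom generator for degree-$2$ PTFs. Generators designed specifically
for PTFs appear in~\cite{MZ,Kane17}, but they do not give a statement about all
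$k$-wise independent distributions. We know of no earlier proof of
Theorem~\ref{thm:main} other than the original one.

Kane~\cite{Kane11} extended the method of~\cite{DKN} to degree $d$ for Gaussian
inputs, with $k=O_d(\eps^{-2^{O(d)}})$, and discussed carrying it over to the
hypercube. Very recently, Diakonikolas and Kane~\cite{DK} obtained the nearly
optimal bound $\widetilde O(d^2/\eps^2)$ for Gaussian inputs. Their work is the
closest to ours in method. They too produce polynomials by applying a
multiplier to an orthogonal expansion, and they bound the error by squares of
polynomials, whose expectations can be computed under full independence. Their
proof rests on the finite propagation speed of the Ornstein--Uhlenbeck wave
equation and does not treat the hypercube.

Several of our ingredients are borrowed. The division into a regular case and a
reduction to it follows~\cite{DGJSV,DKN}. Fooling a threshold function through
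characteristic functions is the approach of~\cite{GKM} to halfspaces. Bounding
the error of an approximate solution by the integral of its residual is
standard in numerical analysis (see, e.g.,~\cite{Lubich}).
Lemma~\ref{lem:anti} is a special case of known results~\cite{MOO,CW}, and we
prove it by Lindeberg's replacement method, as in~\cite{MOO}.
Lemma~\ref{lem:tree} is a variant of the regularity lemma of~\cite{DSTW}. We
keep their plan of succeeding with constant probability and then repeating, but
use a potential function, in the style of~\cite{Jones}, in place of the
critical index.

\section{Notation}\label{sec:notation}

Throughout, $X$ is uniform on $\bits^n$ and $\|f\|_q=\E[|f(X)|^q]^{1/q}$. We
identify $f:\bits^n\to\mathbb C$ with its multilinear expansion
$\sum_S\widehat f_S\chi_S$, where $\chi_S(x)=\prod_{j\in S}x_j$. Its
\emph{level-$m$} part is $f^{=m}=\sum_{|S|=m}\widehat f_S\chi_S$. If $Y$ is
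$k$-wise independent and $\deg f\le k$, then $\E[f(Y)]=\E[f(X)]$.

Write $x^{\oplus j}$ for $x$ with coordinate $j$ negated, and put
\[
  D_jf=\sum_{S\ni j}\widehat f_S\chi_{S\setminus\{j\}},\qquad
  Lf=\sum_m m f^{=m}=\sum_j x_jD_jf .
\]
Thus $f(x)-f(x^{\oplus j})=2x_jD_jf(x)$. The letter $p$ always denotes a real
polynomial. Its \emph{influences} are $\Inf_j(p)=\|D_jp\|_2^2$, and its
\emph{total influence} is $\Inf(p)=\sum_j\Inf_j(p)=\sum_S|S|\widehat p_S^{\,2}$.
If $\deg p\le d$, then $\Var[p]\le\Inf(p)\le d\,\Var[p]$. We call $p$ and
$\sgn(p)$ \emph{$\tau$-regular} if $\Inf_j(p)\le\tau\,\Inf(p)$ for every $j$.

We use the hypercontractive inequality
(\cite{Bonami}; see \cite[Theorem~9.21]{OD}):
\begin{equation}\label{eq:hyper}
  \|h\|_q\le(q-1)^{m/2}\|h\|_2\qquad\text{if }\deg h\le m\text{ and }q\ge2 .
\end{equation}
It extends from real to complex $h$ because
$\|h\|_q^2\le\|\mathrm{Re}\,h\|_q^2+\|\mathrm{Im}\,h\|_q^2$. If $\deg p\le d$
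and $\deg h\le m$, then H\"older's inequality and~\eqref{eq:hyper} give
\begin{equation}\label{eq:product}
  \|ph\|_2\le\|p\|_{2m+2}\,\|h\|_{2+2/m}\le e\,(2m+1)^{d/2}\,\|p\|_2\|h\|_2 .
\end{equation}
(For $m=0$ the resulting bound is trivial.)

\section{Overview of our proof of Theorem~\ref{thm:main}}

To fool $\sgn(p)$ we first fool $f_t=e^{itp}$. The obvious polynomial
approximation to $f_t$ is its Taylor polynomial, with remainder at most
$|tp|^k/k!$. But the $k$th moment of a quadratic can grow like $k!$, so this
bound is useless for large $t$. This is the obstacle that led~\cite{DKN} to
decompose $p$.

We instead approximate $f_t$ by a truncation $Tf_t$ of its Fourier expansion.
Such an approximation is accurate in $L^2$ under the uniform distribution.
Ordinarily that says nothing about a $k$-wise independent distribution, which
may be supported exactly where the approximation fails. Here, however, $f_t$
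solves the equation $\partial_tf_t=ipf_t$, so the error is bounded \emph{at
every point} by the integral of the residual $|\partial_tTf_t-ip\,Tf_t|$. The
residual is a low-degree polynomial, and therefore has the same $L^2$ norm
under both distributions. It is small because multiplication by $p$ changes
Fourier levels by at most $2$, and so nearly commutes with a gradual
truncation.

Fourier inversion then shows that $\sgn(p)$ is fooled whenever $p(X)$ is
unlikely to be close to $0$, which is the case for regular $p$. For general $p$
we repeatedly fix the most influential variable, until the polynomial becomes
regular or nearly constant.

\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:char} proves the bound on characteristic functions,
Section~\ref{sec:regular} treats regular polynomials, and
Section~\ref{sec:reduction} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:higher} gives the extension to higher degree and is not needed
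for the rest.

\section{A characteristic function bound for quadratic polynomials}
\label{sec:char}

The following estimate requires no regularity.

\begin{theorem}\label{thm:char}
Let $\deg p\le2$ and $\Var[p]=1$, and let $Y$ be $k$-wise independent with
$k\ge6$. Then for all $t\ge0$,
\[
  \bigl|\E[e^{itp(Y)}]-\E[e^{itp(X)}]\bigr|=O\bigl((t+t^3)/k\bigr).
\]
\end{theorem}

A \emph{degree-$K$ truncation} is an operator $Tf=\sum_m\psi(m)f^{=m}$ with
$\psi(0)=1$ and $\psi(m)=0$ for $m>K$. We write $[T,p]f=T(pf)-p\,Tf$ and
$f_t=e^{itp}$.

\begin{lemma}\label{lem:residual}
Let $\deg p\le d$, let $T$ be a degree-$K$ truncation, and let $Y$ be
$2(K+d)$-wise independent. Then for all $t\ge0$,
\[
  \bigl|\E[f_t(Y)]-\E[f_t(X)]\bigr|\le\int_0^t\bigl\|[T,p]f_u\bigr\|_2\,du .
\]
\end{lemma}

\begin{proof}
Put $r_u=[T,p]f_u$. Since $T$ is linear and $\partial_uf_u=ipf_u$,
\[
  \partial_u\bigl(e^{-iup}\,Tf_u\bigr)=i\,e^{-iup}\,r_u .
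\]
Also $Tf_0=T1=1$. Integrating, we get at every point of the hypercube
\[
  |Tf_t-f_t|=\bigl|e^{-itp}\,Tf_t-1\bigr|\le\int_0^t|r_u|\,du .
\]
Now take expectations under $Y$. As $Tf_t$ has degree at most $K$ and
$\psi(0)=1$, we have $\E[Tf_t(Y)]=\E[Tf_t(X)]=\E[f_t(X)]$. As
$|r_u|^2=r_u\overline{r_u}$ has degree at most $2(K+d)$, we have
$\E[|r_u(Y)|]\le\E[|r_u(Y)|^2]^{1/2}=\|r_u\|_2$.
\end{proof}

\begin{lemma}\label{lem:commutator}
Let $\deg p\le2$ and $\|p\|_2=1$, and let $T$ be the truncation with
$\psi(m)=\max\{0,1-m/K\}$. Then for every $f$,
\[
  \bigl\|[T,p]f\bigr\|_2=O\bigl(\|f+2Lf\|_2/K\bigr).
\]
\end{lemma}

\begin{proof}
We have $[T,p]f=\sum_mh_m$, where $h_m=(T-\psi(m))(pf^{=m})$. The function
$pf^{=m}$ is supported on levels $m-2,\dots,m+2$, and on those levels $\psi$
differs from $\psi(m)$ by at most $2/K$. So by~\eqref{eq:product},
\[
  \|h_m\|_2\le\frac2K\|pf^{=m}\|_2\le\frac{2e}{K}(2m+1)\|f^{=m}\|_2 .
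\]
Each level appears in at most five of the $h_m$. By Cauchy--Schwarz and
Parseval,
\[
  \bigl\|[T,p]f\bigr\|_2^2\le5\sum_m\|h_m\|_2^2
  \le\frac{20e^2}{K^2}\sum_m(2m+1)^2\|f^{=m}\|_2^2
  =\frac{20e^2}{K^2}\|f+2Lf\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Adding a constant to $p$ multiplies both expectations by the same number of
modulus $1$, so assume $\E[p]=0$ and $\|p\|_2=1$. Since
$f_u(x^{\oplus j})=f_u(x)e^{-2iux_jD_jp(x)}$,
\[
  Lf_u=\frac{f_u}{2}\sum_j\bigl(1-e^{-2iux_jD_jp}\bigr).
\]
For $u\ge0$, the inequality $|1-e^{-iy}-iy|\le y^2/2$ gives
$|Lf_u|\le u|Lp|+u^2\sum_j(D_jp)^2$. Here $\|Lp\|_2\le2$, and
$\sum_j\|D_jp\|_4^2\le3\,\Inf(p)\le6$ by~\eqref{eq:hyper}. Hence
$\|Lf_u\|_2\le2u+6u^2$. Take $K=\lfloor k/2\rfloor-2$.
Lemma~\ref{lem:commutator} gives $\|[T,p]f_u\|_2=O((1+u^2)/k)$, and
Lemma~\ref{lem:residual} finishes the proof.
\end{proof}

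\section{Fooling regular degree-$2$ threshold functions}\label{sec:regular}

We now pass from characteristic functions to signs.

\begin{theorem}\label{thm:regular}
Let $0<\eps\le1/2$. Then $\lceil\eps^{-7}\rceil$-wise independence
$O(\eps)$-fools every $\eps^9$-regular degree-$2$ PTF.
\end{theorem}

The first lemma bounds the error by the probability that $p(X)$ is small, and
the second bounds that probability.

\begin{lemma}\label{lem:smooth}
Let $p$ and $Y$ be as in Theorem~\ref{thm:char}, and let $0<s\le1$. Then
\[
  \bigl|\Pr[p(Y)\ge0]-\Pr[p(X)\ge0]\bigr|
  \le\Pr[|p(X)|\le2s]+O\bigl(1/(ks^3)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Z$ be a sum of four independent uniform variables on $[-s/4,s/4]$,
independent of $X$ and $Y$. Then $|Z|\le s$ and
$|\E[e^{itZ}]|=O(\min\{1,(st)^{-4}\})$. For a bounded random variable $W$ with
a density, the inversion formula reads
\[
  \Pr[W\ge\theta]=\frac12+\frac1\pi\int_0^\infty
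  \mathrm{Im}\bigl(e^{-it\theta}\,\E[e^{itW}]\bigr)\,\frac{dt}{t}.
\]
So by Theorem~\ref{thm:char}, for every $\theta$ the probabilities
$\Pr[p(Y)+Z\ge\theta]$ and $\Pr[p(X)+Z\ge\theta]$ differ by at most
\[
  \delta=O(1/k)\int_0^\infty(1+t^2)\min\{1,(st)^{-4}\}\,dt
  =O\bigl(1/(ks^3)\bigr).
\]
Taking $\theta=s$ and $\theta=-s$, and using $|Z|\le s$, we obtain
\[
  \Pr[p(X)\ge2s]-\delta\le\Pr[p(Y)\ge0]\le\Pr[p(X)\ge-2s]+\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:anti}
Let $p$ be $\tau$-regular, with $\deg p\le2$ and $\Var[p]=1$. Then for all
$s>0$,
\[
  \Pr[|p(X)|\le s]=O\bigl(\sqrt s+\tau/s^4\bigr).
\]
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in $\R^n$. By rotation invariance, $p(G)$
is distributed as $c+\sum_j(\lambda_jG_j^2+\beta_jG_j)$, where
$\sum_j(2\lambda_j^2+\beta_j^2)=\Var[p]=1$. Evaluating the Gaussian integrals
and using $e^y\ge1+y$, we get
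\[
  \bigl|\E[e^{itp(G)}]\bigr|^{-4}
  =\prod_j(1+4t^2\lambda_j^2)
    \exp\Bigl(\frac{2t^2\beta_j^2}{1+4t^2\lambda_j^2}\Bigr)
  \ge\prod_j\bigl(1+4t^2\lambda_j^2+2t^2\beta_j^2\bigr)\ge2t^2 .
\]

Next replace the $X_j$ by the $G_j$ one at a time. At step $j$ the value of $p$
changes from $U+X_jV$ to $U+G_jV$, where $(U,V)$ is independent of $(X_j,G_j)$.
Here $V$ is the affine function $D_jp$ evaluated at independent signs and
Gaussians, so expanding the fourth power gives $\E[V^4]\le3\,\Inf_j(p)^2$. The
first three moments of $X_j$ and $G_j$ agree, and their fourth moments are $1$
and $3$. By Taylor's theorem, step $j$ therefore changes $\E[e^{itp}]$ by at
most $\frac{1+3}{24}t^4\,\E[V^4]\le\frac12t^4\,\Inf_j(p)^2$. Since
$\sum_j\Inf_j(p)^2\le\tau\,\Inf(p)^2\le4\tau$, we conclude that
\[
  \bigl|\E[e^{itp(X)}]\bigr|\le|t|^{-1/2}+2\tau t^4 .
\]
Finally, if $\xi$ is a standard Gaussian independent of $X$, then
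\[
  e^{-1/2}\,\Pr[|p(X)|\le s]\le\E\bigl[e^{-p(X)^2/(2s^2)}\bigr]
  =\E\bigl[e^{i\xi p(X)/s}\bigr]
  \le\sqrt s\;\E\bigl[|\xi|^{-1/2}\bigr]+6\tau/s^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If $p$ is constant there is nothing to prove. Otherwise scale $p$ to have
variance $1$. Put $s=\eps^2$, $\tau=\eps^9$ and $k=\lceil\eps^{-7}\rceil$. By
Lemmas~\ref{lem:smooth} and~\ref{lem:anti}, the error is
$O(\sqrt s+\tau/s^4+1/(ks^3))=O(\eps)$.
\end{proof}

\section{Reduction to the regular case}\label{sec:reduction}

The reduction works in any degree. Fix $d\ge1$ and $0<\eps,\tau\le1/2$, and put
\[
  \ell=\lceil\tau^{-1}\ln(2d/\eps)\rceil,\qquad
  M=\ell\,\lceil4\cdot9^d\ln(1/\eps)\rceil
   =O_d\bigl(\tau^{-1}\log^2(1/\eps)\bigr).
\]

\begin{theorem}\label{thm:reduction}
Suppose that $k\ge2d$ and that $k$-wise independence $\eta$-fools all
$\tau$-regular degree-$d$ PTFs. Then $(k+M)$-wise independence
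$(\eta+6\eps)$-fools all degree-$d$ PTFs.
\end{theorem}

Call a polynomial $q$ \emph{nearly constant} if $\Inf(q)\le\eps\|q\|_2^2$, and
\emph{good} if it is $\tau$-regular or nearly constant. Given $p$ and an input
$x$, run the following procedure. Start with $p_0=p$. If $p_a$ is good, let
$p_{a+1}=p_a$. Otherwise read the variable of largest influence in $p_a$
(breaking ties by index), and substitute its value to obtain $p_{a+1}$.

\begin{lemma}\label{lem:tree}
If $\deg p\le d$ and the input is uniform, then $p_M$ is good with probability
at least $1-\eps$.
\end{lemma}

\begin{proof}
We may assume $\|p\|_2=1$. Let $B_a$ be the event that $p_a$ is not good, so
that $B_{a+1}\subseteq B_a$. Fixing $x_j$ at random in a polynomial $q$ turns
the coefficient of $\chi_S$, for $S\not\ni j$, into
$\widehat q_S\pm\widehat q_{S\cup\{j\}}$. So the expected total influence
afterwards is $\Inf(q)-\Inf_j(q)$. On $B_a$ the variable we read has influence
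more than $\tau\,\Inf(p_a)$. By induction on $a$,
\[
  \E[\Inf(p_a)\one_{B_a}]\le(1-\tau)^a\,\Inf(p)\le d\,e^{-\tau a}.
\]
Given the values read in the first $\ell$ steps, the expectation of $p(X)^2$ is
$\|p_\ell\|_2^2$, and on $B_\ell$ this is less than $\Inf(p_\ell)/\eps$. Hence
$\E[p(X)^2\one_{B_\ell}]\le de^{-\tau\ell}/\eps\le1/2$. By Cauchy--Schwarz
and~\eqref{eq:hyper},
\[
  \tfrac12\le\E[p(X)^2\one_{B_\ell^c}]
  \le\|p\|_4^2\,\Pr[B_\ell^c]^{1/2}\le3^d\,\Pr[B_\ell^c]^{1/2}.
\]
Thus, from any starting polynomial of degree at most $d$, the procedure reaches
a good polynomial within $\ell$ steps with probability at least $9^{-d}/4$. The
unread variables stay uniform, so we can apply this again to
$p_\ell,p_{2\ell},\dots$ and obtain $\Pr[B_M]\le(1-9^{-d}/4)^{M/\ell}\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\deg p\le d$ and let $Y$ be $(k+M)$-wise independent. The first $M$ steps
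of the procedure form a decision tree of depth at most $M$. So $X$ and $Y$ reach
each leaf with the same probability. Given the leaf, the unread coordinates of
$X$ are uniform and those of $Y$ are $k$-wise independent. It suffices to
compare the two conditional expectations of $\sgn(q)$, where $q=p_M$ is the
polynomial at the leaf.

If $q$ is $\tau$-regular, they differ by at most $\eta$. Suppose that $q$ is
nearly constant and nonzero, with mean $\mu$. Then $\Var[q]\le\eps\|q\|_2^2$,
and so $\mu^2\ge\|q\|_2^2/2$. Since $k\ge2d$, the mean and variance of $q$ are
the same under both distributions. By Chebyshev's inequality,
$\sgn(q)\ne\sgn(\mu)$ with probability at most $2\eps$ under each, and the
expectations differ by at most $4\eps$. The remaining leaves have total
probability at most $\eps$ by Lemma~\ref{lem:tree}, and contribute at most
$2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
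Apply Theorem~\ref{thm:reduction} with $d=2$, $\tau=\eps^9$ and
$k=\lceil\eps^{-7}\rceil$. By Theorem~\ref{thm:regular} we may take
$\eta=O(\eps)$, and $k+M=O(\eps^{-9}\log^2(1/\eps))$. Dividing $\eps$ by a
constant gives the theorem.
\end{proof}

\section{Fooling threshold functions of higher degree}\label{sec:higher}

Lemma~\ref{lem:residual} and Theorem~\ref{thm:reduction} were proved for every
degree, and they lead to the following extension.

\begin{theorem}\label{thm:higher}
For every $d\ge1$ and $0<\eps\le1/2$,
$O_d(\eps^{-4d-1}\log^2(1/\eps))$-wise independence $\eps$-fools all degree-$d$
PTFs on $\bits^n$.
\end{theorem}

In place of Lemma~\ref{lem:anti} we quote two results. Let $p$ be multilinear,
with $\deg p\le d$, $\Var[p]=1$ and $\max_j\Inf_j(p)\le\tau$, and let $G$ be a
standard Gaussian vector. The distribution functions of $p(X)$ and $p(G)$
differ everywhere by $O(d\tau^{1/(4d+1)})$ \cite{MOO}, and
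$\Pr[|p(G)|\le s]=O(ds^{1/d})$ for all $s>0$ \cite{CW}. Hence
\begin{equation}\label{eq:anti-d}
  \Pr[|p(X)|\le s]=O_d\bigl(s^{1/d}+\tau^{1/(4d+1)}\bigr).
\end{equation}
In place of the bound on $\|Lf_t\|_2$ we use the following lemma.

\begin{lemma}\label{lem:decay}
Let $\deg p\le d$ and $\|p\|_2=1$. For all integers $m\ge N\ge1$ and all
$t\ge0$,
\[
  \|f_t^{=m}\|_2=O_{d,N}\bigl((1+t)^Nm^{-N/2}\bigr).
\]
\end{lemma}

\begin{proof}
Fix a set $S$ of $N$ coordinates and write $p=\sum_{A\subseteq S}\chi_Ap_A$,
where the $p_A$ depend only on the coordinates outside $S$. Then
\[
  f_t=\prod_{A\subseteq S}\bigl(\cos(tp_A)+i\chi_A\sin(tp_A)\bigr).
\]
Let $D_Sf_t$ be the coefficient of $\chi_S$ in this product, a function of the
coordinates outside $S$. It is a sum of $O_N(1)$ terms. In each term, the sets
$A$ that contribute a sine cover $S$. Among them are distinct nonempty sets
$A_1,\dots,A_b$, with $b\le N$, whose union is $S$, and the term has modulus at
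most $t^b|p_{A_1}\cdots p_{A_b}|$. Also
$\|p_A\|_2^2\le w_A:=\sum_{R\supseteq A}\widehat p_R^{\,2}$. H\"older's
inequality and~\eqref{eq:hyper} therefore give
\[
  \|D_Sf_t\|_2^2\le O_{d,N}(1)\sum_{b=1}^Nt^{2b}
  \sum_{A_1\cup\dots\cup A_b=S}w_{A_1}\cdots w_{A_b}.
\]
Sum over $S$. Each tuple $(A_1,\dots,A_b)$ occurs for at most one $S$, and
$\sum_Aw_A\le2^d$. So by Parseval,
\[
  \sum_m\binom mN\|f_t^{=m}\|_2^2=\sum_{|S|=N}\|D_Sf_t\|_2^2
  =O_{d,N}\bigl((1+t)^{2N}\bigr).
\]
The lemma follows because $\binom mN\ge(m/N)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Put $s=\eps^d$, $K=\lceil s^{-4}\rceil$ and $N=2d+2$, so that $K-d\ge N$. Let
$Y$ be $2(K+d)$-wise independent, and suppose first that $\E[p]=0$ and
$\Var[p]=1$. Let $T$ be the truncation with $\psi(m)=1$ for all $m\le K$. In
the decomposition $[T,p]f_u=\sum_m(T-\psi(m))(pf_u^{=m})$, only terms with
$|m-K|\le d$ can be nonzero. By~\eqref{eq:product} and Lemma~\ref{lem:decay},
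\[
  \bigl\|[T,p]f_u\bigr\|_2=O_d\bigl(K^{(d-N)/2}(1+u)^N\bigr).
\]
Lemma~\ref{lem:residual} then bounds the difference of the two characteristic
functions at $t\ge0$ by $O_d(K^{(d-N)/2}\,t(1+t)^N)$. As before, this bound
holds whatever the mean of $p$.

Now repeat the proof of Lemma~\ref{lem:smooth}, with $Z$ a sum of $N+2$
independent uniform variables on $[-s/(N+2),s/(N+2)]$. The term $\delta$
becomes
\[
  O_d\bigl(K^{(d-N)/2}\bigr)\int_0^\infty(1+t)^N\min\{1,(st)^{-N-2}\}\,dt
  =O_d\bigl(K^{(d-N)/2}s^{-N-1}\bigr)=O_d(s).
\]
Together with~\eqref{eq:anti-d}, this shows that $Y$ $O_d(\eps)$-fools every
$\eps^{4d+1}$-regular degree-$d$ PTF. Apply Theorem~\ref{thm:reduction} with
$\tau=\eps^{4d+1}$, and divide $\eps$ by a constant depending on $d$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bonami}
A.~Bonami.
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann. Inst. Fourier}, 20(2):335--402, 1970.

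\bibitem{CW}
A.~Carbery and J.~Wright.
Distributional and $L^q$ norm inequalities for polynomials over convex bodies
in $\R^n$.
\emph{Math. Res. Lett.}, 8(3):233--248, 2001.

\bibitem{DGJSV}
I.~Diakonikolas, P.~Gopalan, R.~Jaiswal, R.~A. Servedio, and E.~Viola.
Bounded independence fools halfspaces.
In \emph{FOCS}, 2009. arXiv:0902.3757.

\bibitem{DK}
I.~Diakonikolas and D.~M. Kane.
Near-optimal independence for fooling Gaussian PTFs.
arXiv:2612.47788, 2026.

\bibitem{DKN}
I.~Diakonikolas, D.~M. Kane, and J.~Nelson.
Bounded independence fools degree-2 threshold functions.
In \emph{FOCS}, pages 11--20, 2010. arXiv:0911.3389.

\bibitem{DSTW}
I.~Diakonikolas, R.~A. Servedio, L.-Y. Tan, and A.~Wan.
A regularity lemma, and low-weight approximators, for low-degree polynomial
threshold functions.
In \emph{CCC}, 2010. arXiv:0909.4727.

\bibitem{GKM}
P.~Gopalan, D.~M. Kane, and R.~Meka.
Pseudorandomness via the discrete Fourier transform.
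\emph{SIAM J. Comput.}, 47(6):2451--2487, 2018.

\bibitem{Jones}
C.~Jones.
A noisy-influence regularity lemma for Boolean functions.
arXiv:1610.06950, 2016.

\bibitem{Kane11}
D.~M. Kane.
$k$-independent Gaussians fool polynomial threshold functions.
In \emph{CCC}, 2011. arXiv:1012.1614.

\bibitem{Kane17}
D.~M. Kane.
A structure theorem for poorly anticoncentrated Gaussian chaoses and
applications to the study of polynomial threshold functions.
In \emph{FOCS}, 2012. arXiv:1204.0543.

\bibitem{Lubich}
C.~Lubich.
\emph{From Quantum to Classical Molecular Dynamics: Reduced Models and
Numerical Analysis}.
European Mathematical Society, 2008.

\bibitem{MZ}
R.~Meka and D.~Zuckerman.
Pseudorandom generators for polynomial threshold functions.
\emph{SIAM J. Comput.}, 42(3):1275--1301, 2013.

\bibitem{MOO}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
Noise stability of functions with low influences: invariance and optimality.
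\emph{Ann. of Math.}, 171(1):295--341, 2010.

\bibitem{OD}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
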